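\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{The Eisenstein series in the mod $p^m$ kernels of the theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every degree $n$, every even weight $k>n+1$ and every prime $p$, we find the exact
power of $p$ dividing the image of the Siegel Eisenstein series under each theta operator.
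This gives the complete list of these series in the mod $p$ kernel, and decides which of
them are essential. The Hermitian Eisenstein series are classified in the same way for odd $p$.
\end{abstract}

\section{Introduction}

Ramanujan's operator $q\frac{d}{dq}$ extends to Siegel modular forms of degree $n$ as
$$
\varTheta:\ \sum a(T)q^T\longmapsto \sum \det(T)\,a(T)q^T .
$$
A $p$-integral form $F$ with $\varTheta(F)\equiv0\pmod p$ is said to lie in the mod $p$ kernel of
$\varTheta$. This holds trivially if $F$ is mod $p$ singular, that is, if $p$ divides $a(T)$ for all
$T>0$. The other elements of the kernel are called essential.

Several essential forms are known among the multiples of the Siegel Eisenstein series
$E_k^{(n)}$. Nagaoka \cite{Na} found a family with $n$ even and $p>n+3$. Nagaoka and Takemori
\cite{N-T} found one with $n\equiv3\pmod 8$ and $p>n$; see also \cite{Na2}. Katsurada and Nagaoka
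\cite{K-N} proved $\varTheta(E^{(4)}_{p^2-p+2})\equiv0\pmod{p^2}$ by identifying a $p$-adic limit of
Eisenstein series with a genus theta series. B\"ocherer and Kikuta extended such identities to other
weights \cite{B-K2}, and gave sufficient conditions for $E_k^{(n)}$ to be mod $p$ singular \cite{B-K}.

In this paper we compute the exact $p$-adic order of $\varTheta(E_k^{(n)})$ for all $n$, all even
$k>n+1$ and all $p$. We do the same for $E_k^{(n)}$ itself and for the vector valued operators
$\varTheta^{[j]}$ (Theorem \ref{main1}). In particular, let $p$ be odd, and scale $E_k^{(n)}$ so that it is
$p$-integral and nonzero mod $p$. Then it lies in the mod $p$ kernel \emph{if and only if} it is mod $p$
singular or one of the following holds:
\begin{enumerate}
\item[(A)] $n\equiv3\pmod8$ and $k\equiv\frac{n+1}2\pmod{p-1}$;
\item[(B)] $n$ is even and $k\equiv\frac{n+p-1}2\pmod{p-1}$;
\item[(C)] $n\equiv4\pmod8$ and $k\equiv\frac n2\pmod{p-1}$.
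\end{enumerate}
Singularity is decided by an explicit inequality for Bernoulli numbers. The families of \cite{N-T} and
\cite{Na} belong to (A) and (B), and the example of \cite{K-N} belongs to (C). It also turns out that
the hypothesis $p>n$ of \cite{N-T} is necessary exactly when $p$ is a regular prime (Corollary \ref{cor}).

As in \cite{N-T}, lower bounds come from zeros of the Siegel series. To show that they are attained in
even degree, we need a quadratic $L$-value prime to $p$. This is supplied in \S\ref{sec:L}.

Finally, Theorem \ref{main2} treats $\varTheta$ in the Hermitian case for all odd $p$, including the
ramified primes. The prime $2$ is not treated there.

\section{Siegel modular case}
\subsection{Siegel modular forms}
Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ the subset of
positive definite ones. We write the Fourier expansion of a modular form for
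$\Gamma^{(n)}=\mathrm{Sp}_n(\Z)$ as
$$
F=\sum_{0\le T\in\Lambda_n}a(T;F)q^T,\qquad q^T=\e(\mathrm{tr}(TZ)),\quad \e(x)=\exp(2\pi ix).
$$
For a rational matrix, or a series with such coefficients, $\ord_p$ is the minimum of $\ord_p$ over all entries.

For a fundamental discriminant $d$ (we allow $d=1$), $\chi_d$ is the Kronecker character. We denote by
$\omega$ the Teichm\"uller character, with $\omega=\chi_{-4}$ if $p=2$. A product of Dirichlet characters
always means the associated primitive character.

\subsection{Theta operators}
For $0\le j\le n$, let $S^{[j]}$ be the matrix of $j\times j$ minors of a matrix $S$. We put
$$
\varTheta^{[j]}(F):=\sum a(T;F)\,(2T)^{[j]}q^T .
$$
Up to the factor $2^j$, these are the operators of \cite{B-N} and \cite{B-K-T}. Thus $\varTheta^{[0]}$ is the
identity and $\varTheta^{[n]}=2^n\varTheta$.

\subsection{Siegel Eisenstein series}
Let $k>n+1$ be even, and let $E_k^{(n)}=\sum\det(CZ+D)^{-k}$ be the Siegel Eisenstein series for
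$\Gamma^{(n)}$ with constant term $1$. For $1\le r\le n$ and $T\in\Lambda_r^+$, put
$$
\kappa=k-\left[\tfrac{r+1}2\right],\qquad D(T)=2^{2[r/2]}\det(T).
$$
If $r$ is odd, put $C(T)=D(T)$. If $r$ is even, let $d_T$ be the discriminant of
$\Q(\sqrt{(-1)^{r/2}D(T)})$ and put $C(T)=D(T)/|d_T|$; note that $(-1)^\kappa d_T>0$.
The known formula for the Fourier coefficients (cf.\ \cite{Ka}, \cite[(2.1)]{N-T}) is
$a(T;E_k^{(r)})=A_{r,k}\,b(T)$, where
\begin{align*}
A_{r,k}&=2^{[(r+1)/2]}\zeta(1-k)^{-1}\prod_{i=1}^{[r/2]}\zeta(1+2i-2k)^{-1},\\
b(T)&=\begin{cases}P(T)&(r:\text{odd}),\\ L(1-\kappa,\chi_{d_T})P(T)&(r:\text{even}),\end{cases}
\qquad P(T)=\prod_{q:\text{prime}}F_q(T,q^{k-r-1}).
\end{align*}
Here $F_q(T,X)\in\Z[X]$ is the polynomial part of the Siegel series. It has constant term $1$ and
degree $\ord_qC(T)$. In particular $P(T)\in\Z$.

The result that we improve is the following.

\begin{Thm}[Nagaoka--Takemori {\cite[Theorem 2.4]{N-T}}]\label{NT}
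Suppose that $n\equiv3\pmod8$, $p>n$ and $k=\frac{n+1}2+(p-1)t$ with $t\ge1$. Then
$p^{-\ord_pA_{n,k}}E_k^{(n)}$ is $p$-integral and is an essential element of the mod $p$ kernel of $\varTheta$.
\end{Thm}

Write $|\zeta(1+2i-2k)|=x_i/y_i$ in lowest terms, and define
$$
c_0=1,\qquad c_1=\frac2{|\zeta(1-k)|},\qquad c_{2i}=\frac{2c_{2i-1}}{x_i},\qquad
c_{2i+1}=y_i\,c_{2i},\qquad e_r=\ord_p(c_r).
$$
Thus $c_r=|A_{r,k}|$ for odd $r$, and $c_r=2|A_{r,k}|/y_{r/2}$ for even $r\ge2$.

For odd $p$, we say that $r\ge1$ is \emph{of type} (A), (B) or (C) if that condition of the
Introduction holds with $r$ in place of $n$. We set
$$
\delta_r=\begin{cases}
1&\text{in types (A) and (B)},\\
\min\{2,\,1+\ord_p(k-\frac r2)\}&\text{in type (C)},\\
0&\text{otherwise, and for }r=0.
\end{cases}
$$
We also set $\delta'_r=1$ in type (C), and $\delta_r'=0$ otherwise. For $p=2$, we set $\delta_r=0$ if
$r\equiv0\pmod 8$, $\delta_r=1$ if $r\equiv\pm1\pmod8$, and $\delta_r=2$ otherwise.

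\begin{Thm}\label{main1}
Let $n\ge1$, let $k>n+1$ be even, and let $0\le j\le n$. For every prime $p$,
$$
\ord_p\varTheta^{[j]}(E_k^{(n)})=
\begin{cases}
\min\{e_j+\delta_j,\ e_{j+1}+\delta'_{j+1},\ e_{j+2},\dots,e_n\}&(p>2),\\
e_j+\delta_j&(p=2),
\end{cases}
$$
where terms of index greater than $n$ are omitted. Moreover, the coefficients
$a(T;E_k^{(n)})$ with $T\in\Lambda_n^+$ generate the group $c_n\Z$.
\end{Thm}

\begin{Cor}\label{cor}
Let $p$ be odd. Put $e=\min\{e_0,\dots,e_n\}$ and $F_k^{(n)}=p^{-e}E_k^{(n)}$.
\begin{enumerate}
\item[(1)] We have $\ord_pF_k^{(n)}=0$ and $\ord_p\varTheta(F_k^{(n)})=e_n-e+\delta_n$. The form $F_k^{(n)}$ is
mod $p$ singular if and only if $e_n>e$.
\item[(2)] $F_k^{(n)}$ is essential if and only if $e_n=e$ and $n$ is of type (A), (B) or (C).
In that case $\ord_p\varTheta(F_k^{(n)})=2$ if $n\equiv4\pmod 8$ and $k\equiv\frac n2\pmod{p(p-1)}$, and
$\ord_p\varTheta(F_k^{(n)})=1$ otherwise.
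\item[(3)] $F_k^{(n)}$ is essential in types (A) and (C) if $p>n$, and in type (B) if $p>n+1$.
If $p$ is regular, there are no other essential cases.
\item[(4)] If $p$ is irregular, $n\equiv3\pmod8$ and $p\le n<2p-3$, then $F_k^{(n)}$ is essential for
$k=\frac{n+1}2+p-1$.
\end{enumerate}
\end{Cor}

\begin{Rem}
For $p=2$ the sequence $e_r$ is strictly increasing, so $E_k^{(n)}$ is always mod $2$ singular.
The special case $\varTheta^{[n-1]}(F_k^{(n)})\not\equiv0\pmod p$, for $k=\frac{n+p-1}2$ and $p>n+3$, is
in \cite[\S5.1]{B-K-T}.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main1}]
We use two known properties of $F_q(T,X)$.

\begin{Thm}\label{Kat}
Let $T\in\Lambda_r^+$.

(1) (Katsurada \cite[Theorem 3.2]{Ka}) We have
$$
F_q(T,q^{-r-1}X^{-1})=\eta_q(T)\,(q^{(r+1)/2}X)^{-\ord_qC(T)}F_q(T,X).
$$
For even $r$, $\eta_q(T)=1$. For odd $r$, the signs $\eta_q(T)$ satisfy
$\prod_{q<\infty}\eta_q(T)=(-1)^{(r^2-1)/8}$.

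(2) (\cite[Lemma 14.8]{Sh}; cf.\ \cite[\S3.2]{K-N}) If $r$ is even and $d_T=1$, then $F_q(T,q^{-r/2})$ is a
nonzero multiple of the local density of representations of $T$ by the sum of $r/2$ hyperbolic planes.
Hence it vanishes if $T$ is not hyperbolic over $\Q_q$.
\end{Thm}

The next lemma is the key to the proof. The zero used in (1) was found in \cite[Lemma 2.7]{N-T}, and
for $r=4$ the zeros used in (2) appear in \cite{K-N}.

\begin{Lem}\label{key}
(1) Let $r\equiv\pm3\pmod8$. For each $T\in\Lambda_r^+$ there is a prime $q\mid D(T)$ such that
$1-q^\kappa$ divides $P(T)$. For each prime $q$ there is a $T$ with $D(T)=q$ and $P(T)=1-q^\kappa$.

(2) Let $r\equiv4\pmod8$. If $T\in\Lambda_r^+$ has $d_T=1$, then $T$ is non-hyperbolic over some $\Q_q$.
For each such $q$, we have $q^2\mid D(T)$, and $(1-q^{\kappa-1})(1-q^\kappa)$ divides $P(T)$.
For each prime $q$ there is a $T$ with $D(T)=q^2$ and $P(T)=(1-q^{\kappa-1})(1-q^\kappa)$.

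(3) If $r\equiv0,\pm1\pmod8$, some $T\in\Lambda_r^+$ has $D(T)=1$. If $r$ is even and $d\ne1$ is a fundamental
discriminant of sign $(-1)^{r/2}$, some $T\in\Lambda_r^+$ has $D(T)=|d|$. In both cases $P(T)=1$.
\end{Lem}

\noindent\emph{Proof of the lemma.}
In (1), some $q$ has $\eta_q(T)=-1$. Then $F_q(T,q^{-(r+1)/2})=0$, so $1-q^{(r+1)/2}X$ divides $F_q(T,X)$ in $\Z[X]$.

In (2), $T$ and the hyperbolic form have different Hasse invariants over $\mathbb R$, because
$r/2\equiv2\pmod4$. By Hilbert reciprocity they also differ over some $\Q_q$. By Theorem \ref{Kat},
$F_q(T,X)$ then vanishes at $q^{-r/2}$ and at $q^{-r/2-1}$. So it is divisible by $(1-q^{r/2}X)(1-q^{r/2+1}X)$.

The assertions about $D(T)$ and $P(T)$ now follow from $\deg F_q(T,X)=\ord_qC(T)$. It remains to construct the matrices.
For $D(T)=1$, take half the Gram matrix of a sum of root lattices $E_8$ and at most one of $A_1,E_7$.
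For $D(T)=q^2$, add copies of $E_8$ to the norm form of a maximal order in the quaternion algebra ramified at $q$ and $\infty$.

In the other cases we use the existence of integral forms with prescribed localizations \cite[Chapter 9]{Cas}.
Let $\mathbb H$ be the form $xy$. It suffices to give a possibly indefinite $T_0\in\Lambda_r$ of the required determinant,
and, at one prime $q$, a second $\Z_q$-form of that determinant with the opposite Hasse invariant.
Indeed, one of the two choices at $q$ then satisfies the product formula together with the positive definite real form.

For (1), take $T_0=\mathbb H^{(r-1)/2}\perp(\pm q)$. At $q$, replace $\mathbb H\perp(\pm q)$ by the anisotropic form
$N\perp(uq)$, where $N$ is the norm form of the unramified quadratic extension and $u$ is a suitable unit.
For (3), take $T_0=\mathbb H^{r/2-1}\perp N_d$, where $N_d$ is the norm form of $\Q(\sqrt d)$. At a prime $q\mid d$,
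multiply $N_d$ by a unit which is not a local norm. \hfill$\square$

\medskip
We also need the orders of $L(1-\kappa,\chi_d)$, where $\kappa\ge2$ and $(-1)^\kappa d>0$.
If $(p-1)\mid2\kappa$, define $d_*$ by $\chi_{d_*}=\omega^\kappa$; thus $d_*$ is $1$, $\pm p$ or $-4$.
The following facts are standard (\cite{Ca}, \cite[\S7.2]{Wa}).
\begin{itemize}
\item[(L1)] If $(p-1)\mid2\kappa$, then $\ord_pL(1-\kappa,\chi_{d_*})=-1-\ord_p\kappa$. In all other cases
$L(1-\kappa,\chi_d)$ is $p$-integral.
\item[(L2)] If $d\ne1$ is odd, then $\ord_2L(1-\kappa,\chi_d)\ge1$.
\end{itemize}
The following complement is proved in \S\ref{sec:L}.

\begin{Prop}\label{unit}
Let $p$ be odd and $\kappa\ge2$. There is a fundamental discriminant $d\ne1$ with $(-1)^\kappa d>0$
such that both $d$ and $L(1-\kappa,\chi_d)$ are $p$-adic units.
\end{Prop}

We now fix $1\le r\le n$ and put
$$
\beta=\min_{T\in\Lambda_r^+}\ord_pb(T),\qquad \beta'=\min_{T\in\Lambda_r^+}\ord_p\bigl(\det(2T)b(T)\bigr).
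$$
We shall show:
\begin{itemize}
\item[(i)] $\ord_pA_{r,k}+\beta=e_r$ and $\beta'=\beta+\delta_r$.
\item[(ii)] If $p$ is odd, the minimum of $\ord_p(b(T)(2T)^{[j]})$ over $\Lambda_r^+$ is $\beta+\delta_r'$ for $j=r-1$,
and is $\beta$ for $j\le r-2$.
\end{itemize}

First we prove (i) when $\boldsymbol r$ \textbf{is odd}. If $r\equiv\pm1\pmod8$, Lemma \ref{key}\,(3) gives
$\beta=0$ and $\beta'=\ord_p2$. If $r\equiv\pm3\pmod8$, Lemma \ref{key}\,(1) gives $\beta=0$, attained at $D(T)=p$, and
$$
\beta'=\min_{q:\text{prime}}\ord_p\bigl(2q(1-q^\kappa)\bigr).
$$
This is $2$ for $p=2$. For odd $p$ it is $1$ if $(p-1)\mid\kappa$. Otherwise it is $0$, as we see by taking for $q$
a primitive root mod $p$. Since $\kappa$ is odd when $r\equiv5\pmod 8$, this proves (i).

Next let $\boldsymbol r$ \textbf{be even}. If $(p-1)\nmid2\kappa$, then $p\nmid 2y_{r/2}$ and $\delta_r=0$.
In this case (L1), Proposition \ref{unit} and Lemma \ref{key}\,(3) give $\beta=\beta'=0$.

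So assume $(p-1)\mid2\kappa$, and put $t=1+\ord_p\kappa$. By the von Staudt--Clausen theorem,
$t=\ord_p(y_{r/2}/2)$. Hence the first part of (i) says that $\beta=-t$.

Suppose that $d_*\ne1$ or $r\equiv0\pmod8$. A matrix with $D(T)=|d_*|$ shows that $\beta=-t$.
It also shows that the minimum of $\ord_p(\det(2T)b(T))$ over the $T$ with $d_T=d_*$ is $\ord_p(d_*)-t$.
This number is at most $0$, except that it is $1$ for $d_*=-4$. By (L1) and (L2), no other $T$ gives less.
Hence $\beta'-\beta=\ord_pd_*=\delta_r$.

Since $d_*=1$ forces $\kappa$ to be even, the remaining case is $d_*=1$, $r\equiv4\pmod8$.
Here $p^t\mid1-q^\kappa$ for every prime $q\ne p$. By (L1) and Lemma \ref{key}\,(2),
\begin{equation}\label{neg}
\ord_pb(T)<0\ \Longrightarrow\ d_T=1,\quad T\text{ is not hyperbolic over }\Q_p,\quad p^2\mid D(T).
\end{equation}
Thus $\beta\ge-t$ and $\beta'\ge\min\{2-t,0\}$. A matrix with $D(T)=p^2$ gives $\beta=-t$, and gives $\beta'=2-t$ if $t\ge2$.
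If $t=1$, then $p$ is odd. In that case $D(T)=q^2$, with $q$ a primitive root mod $p^2$, gives $\beta'=0$.
Therefore $\beta'-\beta=\min\{2,t\}=\delta_r$.

Secondly we prove (ii). Outside type (C), we found $\beta$ to be attained at a $T$ with $\ord_p\det(2T)\le1$.
Such a matrix has a unit minor of each size $j<r$, which proves (ii).

In type (C), a matrix as in (\ref{neg}) has rank at most $r-2$ mod $p$. Otherwise, since $D(T)$ is a square,
it would be $\Q_p$-equivalent to a unimodular form of square discriminant, and hence hyperbolic.
So the minimum for $j=r-1$ is at least $\beta+1$. If $D(T)=p^2$, the elementary divisors of $2T$ are
therefore $1,\dots,1,p,p$, and this $T$ attains the stated values.

Finally we pass to degree $n$. A matrix $0\le T\in\Lambda_n$ of rank $r$ is $\mathrm{GL}_n(\Z)$-equivalent to $T_1\perp0$ with
$T_1\in\Lambda_r^+$, and $a(T;E_k^{(n)})=a(T_1;E_k^{(r)})$. The $j\times j$ minors of $2T$ vanish if $r<j$.
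For $r\ge j$ they generate the same ideal as those of $2T_1$. Thus (i) and (ii) give the formula for odd $p$,
and (i) for all $p$ gives the last assertion of the theorem.

For $p=2$, we must check that no rank $r>j$ contributes less than $e_j+\delta_j$. We have
$e_{2i}=e_{2i-1}+1$ and $e_{2i+1}\ge e_{2i}+2$. This settles everything except $j\equiv\pm3\pmod8$, $r=j+1$.
In that case $\delta_r>0$, so every $T_1$ whose coefficient has order $e_r$ has even $\det(2T_1)$.
Then $2T_1$ mod $2$ is alternating and degenerate, so its rank is at most $r-2$. Hence rank $r$
contributes at least $e_r+1=e_j+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (1) and (2) are immediate from the theorem.

For (3), observe that $e_r>e_{r-1}$ holds exactly when $r=1$ and $(p-1)\mid k$, or $r=2i+1\ge3$ and $(p-1)\mid 2k-2i$.
In each of the three types, the numbers $2k-2i$ with $3\le2i+1\le n$ are congruent mod $p-1$ to the even
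integers in $[2,n-1]$. None of them is divisible by $p-1$ if and only if $p>n$. When $p>n$, we have
$(p-1)\mid k$ only in type (B) with $p=n+1$. So the conditions in (3) say precisely that $e_0\ge e_1\ge\dots\ge e_n$.
For regular $p$, Kummer's congruence shows that the sequence never decreases. This gives the converse.

In (4), we have $k>n+1$ and $(p-1)\nmid k$. The numbers $2k-2i$ descend from $2(p-1)+n-1$ to $2(p-1)+2$.
The only increase of $e_r$ comes from $3(p-1)$, and it equals $1$. It is followed by a decrease at
$2(p-1)+h$, where $h\le p-3$ is an index of irregularity of $p$. Hence $e_n=e$.
\end{proof}

\begin{Ex}
For $k=6$, the primes for which $F_6^{(n)}$ lies in the mod $p$ kernel of $\varTheta^{[n]}$ are the following.
\begin{center}
\begin{tabular}{c|c|c|c}
$n$&$c_n$&mod $p$ singular&essential\\ \hline
$1$&$504$&$2,3,7$&none\\
$2$&$1008$&$2,3,7$&$11$, type (B)\\
$3$&$133056$&$2,3,7,11$&$5$, type (A)\\
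$4$&$266112$&$2,3,7,11$&$5$, type (C)
\end{tabular}
\end{center}
By Corollary \ref{cor}\,(4), $F_{58}^{(43)}$ is essential for $p=37$, which is outside the range of Theorem \ref{NT}.
\end{Ex}

\subsection{Proof of Proposition \ref{unit}}\label{sec:L}
Indivisibility results of this kind have been obtained under conditions on $p$ from Cohen's Eisenstein series
\cite{Co}; see \cite{Br}, \cite{On}, \cite{Ki}. We need every odd $p$, so we give a full proof.
Besides Eisenstein series of half-integral weight, it uses auxiliary primes in the manner of Kolyvagin
\cite{Ko} and Kurihara \cite{Ku}, and an inclusion--exclusion argument of the kind used by Darmon \cite{Da}.
The notation below is local to this subsection.

Fix an embedding $\overline\Q\subset\overline\Q_p$. Put $\nu=(p-1)\ord_p$ and $\varpi=1-\e(1/p)$, so that $\nu(\varpi)=1$.
Fix a prime $\ell\equiv1\pmod p$, and set
$$
M=16p\ell,\qquad \Gamma=\Gamma_1(4M^2),\qquad B=\frac{2\kappa+1}{24}\,[\mathrm{SL}_2(\Z):\Gamma].
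$$
Let $\mathcal D$ be the set of fundamental discriminants $d$ with
$$
(-1)^\kappa d>0,\qquad 8\mid d,\qquad \chi_d(p)=\chi_d(\ell)=-1 .
$$
Let $R$ be the product of $8p$ and all odd primes up to $B$ other than $p$ and $\ell$. By Dirichlet's theorem, we can fix
$d_0=(-1)^\kappa8\ell'\in\mathcal D$ with a prime $\ell'\nmid R$.

We call a prime $q$ \emph{admissible} if $q\equiv\ell\pmod R$ and $\chi_{d_0}(q)=1$. Such a $q$ is prime to $M$ and is $1$ mod $p$.
We fix a character $\psi_q$ of conductor $q$ and order $p$. The letter $m$ denotes a product of distinct admissible primes,
possibly empty. We put
$$
\psi_m=\prod_{q\mid m}\psi_q,\qquad s(m)=\#\{q:q\mid m\},\qquad s_d(m)=\#\{q: q\mid m,\ \chi_d(q)=1\}.
$$

\begin{Lem}\label{class}
There is an $m$ such that $\nu\bigl(L(0,\chi_{d_0}\omega^{\kappa-1}\psi_m)\bigr)\le s(m)$.
\end{Lem}

\begin{proof}
Put $K=\Q(\sqrt{d_0},\mu_p)$, $\Delta=\Gal(K/\Q)$ and $\rho=\chi_{d_0}\omega^{1-\kappa}$. Then $p\nmid|\Delta|$. The character $\rho$ is odd,
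$\rho\ne\omega$, and $\rho(p)\in\{0,-1\}$. For $m>1$, let $K'$ be the extension of $K$ of degree $p$ cut out by $\psi_m$.
Let $A$ and $A'$ be the $\rho$-components of the $p$-class groups of $K$ and $K'$. The theorem of Mazur and Wiles gives
\begin{equation}\label{MW}
\ord_p|A|=\ord_pL(0,\rho^{-1}),\qquad \ord_p|A'|=\sum_{i=0}^{p-1}\ord_pL(0,\rho^{-1}\psi_m^i);
\end{equation}
see \cite{M-W}, and \cite{So} for characters of order divisible by $p$.
(The $\rho$-component of the cyclotomic Iwasawa module of either field is $\Z_p$-free. Its coinvariants are $A$, resp.\ $A'$,
because $\rho(p)\ne1$. So (\ref{MW}) is the main conjecture evaluated at $0$.)
The $L$-values with $i\ne0$ are conjugate over $\Q_p$. Hence
$$
\nu\bigl(L(0,\rho^{-1}\psi_m)\bigr)=\ord_p(|A'|/|A|).
$$
Put $s=\dim_{\FF_p}A/pA$. If $s=0$, we take $m=1$. Otherwise it suffices to find $m$ with $s(m)=s$ and $|A'|\le p^s|A|$.

Let $V$ be the group of classes in $(K^\times/K^{\times p})^\rho$ whose divisor is divisible by $p$. The units have trivial
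$\rho$-component, since $\rho$ is odd and $\rho\neq\omega$. So $V\cong A[p]$ has dimension $s$.
Let $H/K$ be the unramified extension with group $A/pA$, and let $H'=K(V^{1/p})$.

The group $\Delta$ acts on the Galois groups of $H$, $H'$ and $K(\mu_R)$ over $K$ through the distinct characters
$\rho$, $\omega\rho^{-1}$ and $1$. Hence the Galois group of the compositum is their direct product.
Moreover $K\cap\Q(\mu_R)=\Q(\mu_p)$, so some element of $\Gal(K(\mu_R)/K)$ acts on $\mu_R$ as the $\ell$-th power.
By Chebotarev's theorem, there are primes $\mathfrak q_1,\dots,\mathfrak q_s$ of $K$, lying over distinct admissible primes $q_i$,
whose Frobenius elements form a basis of both $\Gal(H/K)$ and $\Gal(H'/K)$. The second condition means that
\begin{equation}\label{loc}
V\longrightarrow\bigoplus_i\mathcal O_{\mathfrak q_i}^\times/\mathcal O_{\mathfrak q_i}^{\times p}\quad\text{is bijective.}
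\end{equation}
We take $m=q_1\cdots q_s$.

Let $h$ be an $\FF_p$-valued idele class character of $K$, unramified outside $m$, with $h\circ\sigma=\rho(\sigma)h$ for
$\sigma\in\Delta$. We claim that $h$ is unramified. For $\alpha\in V$, the places not above $m$ contribute $0$ to $h(\alpha)$,
and conjugate places contribute equally. So $|\Delta|\sum_ih_{\mathfrak q_i}(\alpha)=0$, and (\ref{loc}) proves the claim.

Each $\mathfrak q_i$ is totally ramified in $K'$, say $\mathfrak q_i\mathcal O_{K'}=\mathfrak Q_i^p$. We show that the $\rho$-components of
the classes of the $\mathfrak Q_i$ generate $A'$. They are fixed by the $p$-group $\Gal(K'/K)$. So, if they do not generate,
they are killed by a nonzero $\Gal(K'/K)$-invariant homomorphism $h':A'\to\FF_p$.

This $h'$ defines an unramified extension $E'/K'$ of degree $p$ which is Galois over $\Q$. The group $\Gal(E'/K)$ is abelian of
order $p^2$, and it is the sum of a $\rho$-eigenspace and a trivial eigenspace for $\Delta$. Therefore $h'=h\circ N_{K'/K}$ for a
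character $h$ as in the claim. Then $h$ is unramified and $h(\mathfrak q_i)=h'(\mathfrak Q_i)=0$ for all $i$.
The $\mathfrak q_i$ generate $A/pA$, so $h=0$. This is a contradiction.

Consequently the cokernel of $A\to A'$ has $s$ generators and is killed by $p$. Thus $|A'|\le p^s|A|$.
\end{proof}

\begin{Lem}\label{modular}
Let $m>1$. Assume that
$$
\nu\bigl(L(1-\kappa,\chi_d\psi_m)\bigr)\ge\min\{s(m),\,s_d(m)+1\}\qquad\text{for all }d\in\mathcal D.
$$
Then $\nu(L(1-\kappa,\chi_d\psi_m))>s_d(m)$ for all $d\in\mathcal D$.
\end{Lem}

\begin{proof}
\emph{Step 1: a finite family of Eisenstein series.}
Let $\vartheta(z)=\sum_{y\in\Z}\e(y^2z)$, and put $J(\gamma,z)=\vartheta(\gamma z)/\vartheta(z)$ for $\gamma\in\Gamma_0(4)$.
For $x=w/u\in\Z_{(2)}$ in lowest terms with $u>0$, put
$$
g(x)=\frac1u\sum_{y\bmod u}\e(-xy^2),\qquad t_x(z)=g(x)\bigl(-2i(z+x)\bigr)^{-1/2}.
$$
Then $g(x)^2=(\frac{-1}u)u^{-1}$. By Poisson summation, $\vartheta/t_x\to1$ at the cusp $-x$.
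If $x'=w'/u'$ with $(u',w')=\pm(u,w)\gamma$, then
$$
t_x(\gamma z)=J(\gamma,z)\,t_{x'}(z).
$$
Indeed, the quotient of the two sides has constant fourth power, and it tends to $1$ at the cusp $-x'$.

Let $\Phi$ be the finite set of functions $\phi=\prod_{q\mid m}\phi_q$, where $\phi_q:\FF_q^2\setminus\{0\}\to\mu_p$ satisfies
$\phi_q(au,aw)=\overline\psi_q(a)\phi_q(u,w)$. These functions are even. The group $\mathrm{SL}_2(\Z/m\Z)$ permutes $\Phi$ by
$\phi^\gamma(u,w)=\phi((u,w)\gamma^{-1})$. Define
$$
E_\phi(z)=\sum_{x\in\Z_{(2)}}\phi(u,w)\,t_x(z)^{2\kappa+1}.
$$
This series is majorized by $\sum|uz+w|^{-\kappa-1/2}$. So it converges absolutely and is bounded at the cusps, and
\begin{equation}\label{trans}
E_\phi(\gamma z)=J(\gamma,z)^{2\kappa+1}E_{\phi^\gamma}(z)\qquad(\gamma\in\Gamma_0(4)).
\end{equation}

\emph{Step 2: Fourier coefficients.}
By Lipschitz's formula, $E_\phi$ is a series in $\e(Nz)$ with $0<N\in m^{-1}\Z$. Up to a nonzero constant independent of $\phi$
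and $N$, its $N$-th coefficient is
\begin{equation}\label{euler}
N^{\kappa-\frac12}\,\frac1m\sum_{x\in\Z_{(2)}/m\Z}\phi(u,w)\Bigl(\frac{-1}u\Bigr)^\kappa u^{-\kappa}g(x)\e(Nx)
=N^{\kappa-\frac12}\prod_{v}W_v(N).
\end{equation}
Here $v$ runs over the odd primes, and the factorization comes from $\Z_{(2)}/m\Z=\bigoplus_v\Q_v/m\Z_v$.
To describe $W_v$, let $\e_v$ be the character of $\Q_v/\Z_v$ which agrees with $\e$ on $\Z[1/v]$, and give $\Z_v$ volume $1$. Put
$$
g_v(x)=\int_{\Z_v}\e_v(-xy^2)\,dy,\qquad X_v=v^{-\kappa}\prod_{q\mid m,\,q\ne v}\overline\psi_q(v).
$$
Let $S_0=\Z_v$ and $S_i=v^{-i}\Z_v^\times$ for $i\ge1$, and let $\phi_v=1$ for $v\nmid m$. Then
\begin{equation}\label{W}
W_v(N)=\sum_{i\ge0}\Bigl(\frac{-1}v\Bigr)^{\kappa i}X_v^i\int_{S_i}\phi_v(v^i,v^ix)\,g_v(x)\,\e_v(Nx)\,dx .
\end{equation}

Let $W_v^0(N,X)$ be the same sum with $\phi_v$ replaced by $1$ and $X_v$ by $X$. It vanishes if $N\notin\Z_v$.
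For $N\in\Z_v$, the integral of $g_v(x)\e_v(Nx)$ over $v^{-i}\Z_v$ is the number $n_i$ of square roots of $N$ mod $v^i$.
So $W_v^0=(1-Y)\sum_in_iY^i$ with $Y=(\frac{-1}v)^\kappa X$.

Write $(-1)^\kappa N=df^2$ with $d$ fundamental and $f\in\Q_{>0}$, and put $a=\ord_vf$. For $a=0$ we get
$W_v^0=(1-X^2)/(1-\chi_d(v)X)$. For $a>0$ we get $W_v^0(N,X)=1-X^2+vX^2W_v^0(N/v^2,X)$. Hence
\begin{equation}\label{W0}
W_v^0(N,X)=\frac{1-X^2}{1-\chi_d(v)X}\Bigl\{(vX^2)^a+(1-\chi_d(v)X)\sum_{0\le i<a}(vX^2)^i\Bigr\}.
\end{equation}

Now let $v=q$ divide $m$. On $S_i$, both $g_q(x)$ and $\phi_q(q^i,q^ix)$ depend only on $x$ mod $q^{1-i}\Z_q$.
So the terms of (\ref{W}) with $i>\ord_qN+1$ vanish, and likewise for $W_q^0$. What remains is a finite combination of the
numbers $X_q^i\phi_q(\cdot)$, with coefficients in $\overline\Z[1/q]$ independent of $\phi_q$. These numbers are $1$ mod $\varpi$,
because $q\equiv1\pmod p$. Therefore, modulo $\varpi$,
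\begin{equation}\label{Wq}
W_q(N)\equiv W_q^0(N,1)\equiv\begin{cases}2&\text{if }N\in\Z_q\text{ and }\chi_d(q)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\mathcal N$ be the set of $0<N\in m^{-1}\Z$ such that $\ord_2N=3$ and $(-1)^\kappa N$ is a quadratic non-residue mod $p$ and mod $\ell$.
For $N\in\mathcal N$, we have $d\in\mathcal D$, and $f$ is prime to $p$. The character $\chi_d\overline\psi_m$ is ramified at every prime
dividing $2m$. So the denominators in (\ref{W0}) for $v\nmid2m$ produce $L(\kappa,\chi_d\overline\psi_m)$.
We apply the functional equation to this value. Its conductor and Gauss sum are $p$-adic units, and so is $N^{\kappa-1/2}$.
Thus, after rescaling all $E_\phi$ by one constant, the $N$-th coefficient is
\begin{equation}\label{coef}
U(N)\,L(1-\kappa,\chi_d\psi_m)\prod_{q\mid m}W_q(N)\qquad(N\in\mathcal N).
\end{equation}
Here $U(N)$ is algebraic and independent of $\phi$. It satisfies $\nu(U(N))\ge0$, with equality for $N=|d|$.

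\emph{Step 3: Sturm's bound.}
Let $G_\phi$ be $\varpi^{-s(m)}$ times the subseries of $E_\phi$ over $\mathcal N$. By the hypothesis, (\ref{Wq}) and (\ref{coef}),
its coefficients are $\nu$-integral. Its reduction modulo the maximal ideal is that of
$$
G=\sum_{\substack{N\in\mathcal N\cap\Z\\ s_d(m)=s(m)}}(2/\varpi)^{s(m)}\,U(N)\,L(1-\kappa,\chi_d\psi_m)\,\e(Nz),
$$
which does not depend on $\phi$.

Membership in $\mathcal N$ depends only on $mN$ mod $M$. So $G_\phi(z)$ is a linear combination of the $E_\phi(z+y)$ with
$y\in\frac mM\Z$, whose coefficients are independent of $\phi$. Let $\tau=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, and let
$\gamma\in\Gamma$ have lower left entry $4M^2c$. Then $\gamma'=\tau\gamma\tau^{-1}$ lies in $\Gamma_0(4)$ and $\gamma'\equiv\gamma\pmod m$.
The two matrices have the same lower left entry, and their lower right entries agree mod $4Mc$. The usual formula for the
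theta multiplier therefore gives $J(\gamma',\tau z)=J(\gamma,z)$. Hence the $G_\phi$ satisfy (\ref{trans}) for $\gamma\in\Gamma$.

It follows that $\prod_{\phi\in\Phi}G_\phi^4$ is a modular form for $\Gamma$ of weight $(4\kappa+2)|\Phi|$, with the same reduction as $G^{4|\Phi|}$.
By Sturm's theorem \cite{St}, a nonzero reduction of a form of weight $l$ for $\Gamma$ has order at most
$l\,[\mathrm{SL}_2(\Z):\Gamma]/12$. So, if $G$ has nonzero reduction, it contains a term with $N\le B$.
But for such a term $d$ divides $R$. Then $\chi_d(q)=\chi_d(\ell)=-1$ for all $q\mid m$, contrary to $s_d(m)=s(m)>0$.

Thus $G$ reduces to $0$. Its coefficient at $N=|d|$ gives the assertion when $s_d(m)=s(m)$. For the other $d$, the assertion is the hypothesis.
\end{proof}

We now prove Proposition \ref{unit}. Suppose that $\nu(L(1-\kappa,\chi_d))>0$ for every $d\in\mathcal D$.
For $j\in\{1,\kappa\}$ and $d\in\mathcal D$, put
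$$
\lambda_j(d,m)=(1-\xi(\ell)\ell^j)(1-\xi(p)p^{j-1})\,L(1-j,\xi),\qquad \xi=\chi_d\omega^{\kappa-j}\psi_m .
$$
This number lies in $\Q_p(\mu_p)$, where $\nu$ takes integer values. The first two factors are units, since $\chi_d(\ell)=\chi_d(p)=-1$.
We claim that
\begin{equation}\label{claim}
\nu(\lambda_j(d,m))>s_d(m)\qquad\text{for all }j,\,d,\,m.
\end{equation}
For $j=1$ and $d=d_0$, this contradicts Lemma \ref{class}. So it suffices to prove (\ref{claim}).

Put $Q=p|d|m$. The Bernoulli measure regularized at $\ell$ (cf.\ \cite[Chapter 12]{Wa}) is, up to sign, a $\Z_p$-valued measure
$\mu$ on $\varprojlim(\Z/Qp^i\Z)^\times$ such that
$$
\int\xi(a)a_p^{j-1}d\mu(a)=(1-\xi(\ell)\ell^j)\,L(1-j,\xi)\prod_{v\mid Q}(1-\xi(v)v^{j-1})
$$
for all $j\ge1$ and all $\xi$ of conductor dividing $Q$. Here $a_p$ is the $p$-component of $a$. Consider
$$
I_j=\int\chi_d\omega^{\kappa-j}(a)\,a_p^{j-1}\prod_{q\mid m}(\psi_q(a)-1)\,d\mu(a).
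$$
Clearly $\nu(I_j)\ge s(m)$. Since $\omega(a)\equiv a_p\pmod p$, we also have $\nu(I_1-I_\kappa)>s(m)$.
For $m=1$ we have $I_j=\lambda_j(d,1)$, so (\ref{claim}) follows from our supposition.

Let $m>1$, and assume (\ref{claim}) for the proper divisors of $m$. Expanding the product gives
$$
I_j=\sum_{m'\mid m}(-1)^{s(m/m')}\lambda_j(d,m')\prod_{q\mid m/m'}\bigl(1-\chi_d(q)\psi_{m'}(q)q^{j-1}\bigr).
$$
The factor at $q$ is divisible by $\varpi$ if $\chi_d(q)=1$. By induction, we obtain
$$
\nu(\lambda_j(d,m)-I_j)>s_d(m).
$$
So the hypothesis of Lemma \ref{modular} holds, and that lemma gives (\ref{claim}) for $j=\kappa$.
The case $j=1$ follows from $\nu(I_1-I_\kappa)>s(m)$. This proves Proposition \ref{unit}. \hfill$\square$

\section{Hermitian modular case}
Let $\K$ be an imaginary quadratic field with discriminant $-D$, ring of integers $\mathcal O$ and character $\chi=\chi_{-D}$.
For a quadratic Dirichlet character $\xi$, we write $\underline\xi_q$ for the local components of its idele class character.
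In this section $p$ is odd.

\subsection{Hermitian modular forms}
We consider modular forms for $SU(m,m)(\Q)\cap\mathrm{SL}_{2m}(\mathcal O)$, as in \cite[\S3]{N-T}. Their Fourier coefficients $a(H;F)$ are
indexed by the set $\Lambda_m(\mathcal O)$ of Hermitian matrices with $h_{jj}\in\Z$ and $\sqrt{-D}\,h_{jl}\in\mathcal O$.
Let $\Lambda_m^+(\mathcal O)$ be the subset of positive definite matrices. We put $\gamma(H)=(-D)^{[m/2]}\det(H)\in\Z$ and
$$
\varTheta(F):=\sum a(H;F)\,\gamma(H)\,q^H .
$$
This differs from the operator of \cite{N-T} by the factor $(-D)^{[m/2]}$, which matters only if $p\mid D$.

\subsection{Hermitian Eisenstein series}
Let $\mathcal E_k^{(m)}$ be the Eisenstein series of even weight $k>2m$ with constant term $1$.
If $H\ge0$ has rank $r$, it is equivalent at each prime $q$ to $H_q'\perp0$ with $H_q'$ of size $r$.
By \cite[Theorem 3.1]{N-T},
$$
a(H;\mathcal E_k^{(m)})=2^r\,b(H)\prod_{i=1}^rL(i-k,\chi^{i-1})^{-1},\qquad b(H)=\prod_qf_q(q^{k-r}).
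$$
Here $f_q(Y)=\mathcal F_q(H'_q,q^{-r}Y)$, where Ikeda's polynomial $\mathcal F_q(H_q',X)\in\Z[X]$ has constant term $1$ and degree
$a_q=\ord_q\gamma(H_q')$. In particular each $f_q(q^{k-r})$ is an integer. For even $r$, Ikeda's functional equation \cite{Ik} reads
\begin{equation}\label{Ik}
Y^{a_q}f_q(Y^{-1})=\underline\chi_q(\gamma(H_q'))\,f_q(Y).
\end{equation}

For $0\le r\le m$, put $\xi_r=\chi\omega^{k-r}$. Let $\varepsilon_r=1+\ord_p(k-r)$ if $r\equiv2\pmod4$ and $\xi_r(p)=1$, and let
$\varepsilon_r=0$ otherwise. Put
$$
h_r=\varepsilon_r-\sum_{i=1}^r\ord_pL(i-k,\chi^{i-1}),\qquad h=\min\{h_0,\dots,h_m\}.
$$

\begin{Thm}\label{main2}
Let $p$ be any odd prime, and put $G_k^{(m)}=p^{-h}\mathcal E_k^{(m)}$. Then $\ord_pG_k^{(m)}=0$, and $G_k^{(m)}$ is mod $p$ singular
if and only if $h_m>h$. Moreover,
$$
\ord_p\varTheta(G_k^{(m)})=h_m-h+\delta .
$$
Here $\delta=1$ if $m\equiv2\pmod4$ and one of the following holds, and $\delta=0$ otherwise:
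\begin{enumerate}
\item[(a)] $p$ does not split in $\K$, and $k\equiv m\pmod{p-1}$;
\item[(b)] $p\mid D$, $k\equiv m+\frac{p-1}2\pmod{p-1}$, and $\xi_m(p)=-1$.
\end{enumerate}
In particular, $G_k^{(m)}$ is essential if and only if $\delta=1$ and $h_m=h$.
\end{Thm}

\begin{proof}
For $1\le r\le m$, let $\beta$ and $\beta'$ be the minima of $\ord_pb(H)$ and $\ord_p(\gamma(H)b(H))$ over $\Lambda_r^+(\mathcal O)$.
We first compute them.

There are $x,y\in\mathcal O$ and $c\in\Z$ with $|x|^2+|y|^2=cD-1$. Indeed, $-1$ is a sum of two squares modulo each odd prime,
and both $1$ and $-2$ are norms modulo the $2$-part of $D$. Put
$$
S=\frac1{\sqrt{-D}}\begin{pmatrix}x&y\\-\overline y&\overline x\end{pmatrix},\qquad
H_4=\begin{pmatrix}1_2&S\\S^*&c1_2\end{pmatrix}.
$$
Since $c1_2-S^*S=D^{-1}1_2$, the upper left blocks of $H_4$ of sizes $1$, $3$ and $4$ are positive definite with $\gamma=\pm1$.
Taking orthogonal sums, we get $\beta=\beta'=0$ for $r\not\equiv2\pmod4$.

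Now let $r\equiv2\pmod4$. Then $\kappa=k-r$ is even and $\gamma(H)<0$. Every negative integer which is a square mod $D$, say $u^2-Dw$, occurs as
$\gamma(H)$. To see this, add copies of $H_4$ to the binary matrix with diagonal $(1,w)$ and upper right entry $u/\sqrt{-D}$.
Note also that $f_q(Y)=1+\underline\chi_q(\gamma(H))Y$ when $a_q=1$, by (\ref{Ik}).
Let $D_0$ be the prime-to-$p$ part of $D$, and put $\xi=\xi_r$.

Suppose first that $\xi\ne\chi$ and that $\xi$ is ramified at $p$. Then $(p-1)\nmid\kappa$, and $(p-1)\nmid2\kappa$ if $p\mid D$.
Let $g$ be a primitive root mod $p$. Choose a prime $q\equiv-1\pmod{D_0}$ which is congruent mod $p$ to $g$ if $p\nmid D$, and to $-g^2$ if $p\mid D$.
Then $\gamma(H)=-q$ occurs, and $b(H)=1-q^\kappa$ is a unit. So $\beta=\beta'=0$.

In the remaining cases $\omega^{2\kappa}=1$, and $\xi$ is an odd quadratic character. By the product formula, each $H$ has a prime $q$ with
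$\underline\xi_q(\gamma(H))=-1$. Put $t=1+\ord_p\kappa$. If $q\ne p$, then
$$
\underline\chi_q(\gamma(H))\,\omega^\kappa(q)^{a_q}=-1,
$$
so $f_q(\omega^\kappa(q))=0$ by (\ref{Ik}). Since $q^\kappa\equiv\omega^\kappa(q)\pmod{p^t}$, we get $p^t\mid b(H)$.
If $q=p$, then $\xi(p)\ne1$ and $p\mid\gamma(H)$. The last point is clear if $\xi$ is unramified at $p$, and follows from (\ref{Ik}) if $\xi=\chi$.

If $\xi(p)=1$, we conclude that $\beta'\ge\beta\ge t$. Take a prime $q$ with $q\equiv-1\pmod{D_0}$ and $q\equiv p-1\pmod{p^2}$.
Then $\gamma(H)=-q$ occurs and $\ord_p(1-q^\kappa)=t$. So $\beta=\beta'=t$.

If $\xi(p)\ne1$, we conclude that $\beta'\ge1$. Take a prime $q\nmid pD$ with $-pq\equiv1\pmod{D_0}$ and $\xi(q)=1$.
The second condition is automatic if $\xi(p)=-1$, and is a condition mod $p$ if $\xi(p)=0$. Then $\gamma(H)=-pq$ occurs, and
$$
b(H)=(1\pm p^\kappa)(1+\chi(q)q^\kappa)\equiv2\pmod p .
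$$
So $\beta=0$ and $\beta'=1$. For $r=m$, this last case is exactly (a) or (b).

We have shown that $\beta=\varepsilon_r$ always, and that $\beta'-\beta=\delta$ for $r=m$. It remains to check that
$\ord_pa(H;\mathcal E_k^{(m)})\ge h$ for every $H$ of rank $r<m$, since such an $H$ need not be globally of the form $H_1\perp0$.
This is clear if $\varepsilon_r=0$, so let $\varepsilon_r>0$.
If $p\nmid D$, then $\xi=\chi$, and the numbers $\gamma(H_q')$ agree with one negative rational number up to local norms.
So the proof of $p^t\mid b(H)$ applies unchanged. If $p\mid D$, then $(p-1)\nmid k-r$, so $\zeta(r+1-k)$ is $p$-integral.
The order is then at least $h_r-\varepsilon_r\ge h_{r+1}\ge h$.
\end{proof}

\begin{Rem}
Theorem 3.3 of \cite{N-T} concerns the case $m\equiv2\pmod4$, $p>m+1$, $p\nmid D$ and $k\equiv m\pmod{p-1}$.
All the $L$-values in $h_m$ are then $p$-integral. For inert $p$ we get $h_m=h$ and $\delta=1$, which recovers that theorem.
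For split $p$ we get $\delta=0$, so no multiple of $\mathcal E_k^{(m)}$ is essential. The assertion of essentiality made there therefore
requires $p$ to be inert. Its proof uses a matrix with $\gamma(H)=-p$, and no such matrix exists for split $p$.
For instance, if $\K=\Q(i)$ and $m=2$, then $\gamma(H)\not\equiv3\pmod4$, so $\gamma(H)\neq-5$.
\end{Rem}

\end{document}
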